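\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dS}{d_{\mathcal S}}
\newcommand{\ball}{\mathrm{b}}
\newcommand{\hts}{\mathrm{h}}
\newcommand{\seg}[1]{\overline{#1}}

\title{An Approximation Scheme and a Faster Exact Algorithm\\ for the $k$-Shortcut Fr\'echet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-shortcut Fr\'echet distance compares two polygonal curves after up to $k$ parts of one of them have been replaced by straight segments, whose endpoints may lie anywhere on that curve. For planar curves of complexity $n$, Conradi and Driemel solved the decision problem exactly in $O(kn^{2k+2}\log n)$ time, and up to a factor of $3+\eps$ in $O(kn^2\log^2 n)$ time for fixed $\eps$. We show that (i) the problem can be decided exactly in $n^{3k/4+O(1)}$ time in any dimension, and (ii) in dimension three or higher, a constant below $3/4$ would solve $K$-SUM in $n^{\beta K+O(1)}$ time with $\beta<1/2$. We also lower the approximation factor from $3+\eps$ to $1+\eps$ at no cost in running time. Our approximate decider takes $O(kn^2\eps^{-3}\log^2(n/\eps))$ time on planar curves, and $O(kcn\eps^{-4}\log^2(n/\eps))$ time if they are $c$-packed.
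\end{abstract}

\section{Introduction}

Recorded trajectories are usually stored as polygonal curves, and much of their analysis rests on a way of comparing two of them. The Fr\'echet distance does so by moving two points forwards along the curves while keeping their largest distance as small as possible. It can be computed in near-quadratic time~\cite{AG}. Under the strong exponential time hypothesis, no factor below $3$ is attainable in strongly subquadratic time~\cite{BOS}, while the factor $3+\eps$ has recently been attained~\cite{HO}.

A single outlier can determine the Fr\'echet distance, which has motivated more tolerant variants. Buchin, Buchin and Wang~\cite{BBW} leave parts of the curves unmatched. Driemel and Har-Peled~\cite{DH} replace parts of one curve by straight segments, called shortcuts. Discrete versions of the latter idea admit subquadratic algorithms~\cite{AFKKS}. The problem becomes NP-hard once a shortcut may begin and end inside an edge~\cite{BDS}, and this is the version considered here.

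\subparagraph{Our contribution}
We give a $(1+\eps)$-approximation for the shortcut Fr\'echet distance, with or without a bound $k$ on the number of shortcuts. To our knowledge, no polynomial-time algorithm with a factor below $3$ was known. We also reduce the exponent of the exact problem from $2k+2$ to $3k/4+O(1)$, and give a reduction from $K$-SUM that matches the constant $3/4$ in $\R^3$.

\subparagraph{Previous work}
For shortcuts between vertices, Driemel and Har-Peled~\cite{DH} obtained a $(3+\eps)$-approximation in near-linear time on $c$-packed curves. For unrestricted shortcuts, Buchin, Driemel and Speckmann~\cite{BDS} proved weak NP-hardness and gave a $3$-approximate decider taking $O(n^3\log n)$ time. The work closest to ours is that of Conradi and Driemel~\cite{CD}. In the plane, they gave an exact decider taking $O(kn^{2k+2}\log n)$ time, and a $(3+\eps)$-approximate decider taking $O(kn^2\eps^{-5}\log^2(n/\eps))$ time, or $O(kcn\eps^{-5}\log^2(n/\eps))$ time on $c$-packed curves. They also excluded running time $n^{o(k)}$ under the exponential time hypothesis. In all three papers, the factor $3$ comes from a lemma in~\cite{DH} that is used to exchange one shortcut for another. We do not use that lemma.

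\subsection{Basic definitions}

\begin{definition}[Fr\'echet distance]
A polygonal curve of complexity $m$ is a map $[0,m]\to\R^d$ that is affine between consecutive integers. A traversal of curves $T$ and $B$ is a pair $(f,g)$ of continuous non-decreasing maps from $[0,1]$ onto their domains. Its cost is $\max_t\|T(f(t))-B(g(t))\|$. The Fr\'echet distance is the least cost of a traversal.
\end{definition}

\begin{definition}[$k$-shortcut Fr\'echet distance]
Choose $s_1\le t_1\le\dots\le s_k\le t_k$ and replace each subcurve $B[s_i,t_i]$ by the segment $\seg{B(s_i)B(t_i)}$. The result is a $k$-shortcut curve of $B$. The least Fr\'echet distance between $T$ and such a curve is $\dS^k(T,B)$. We put $\dS(T,B)=\min_k\dS^k(T,B)$.
\end{definition}

We call $T$ the target curve and $B$ the base curve. Their complexities are $n_1$ and $n_2$, and $n=n_1+n_2$. Shortcuts within one edge have no effect, so we assume $k\le n$. Running times refer to a real RAM that finds roots of constant-degree polynomials in constant time.

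\subsection{Overview of this paper}

Section~\ref{sec:exact} treats the exact problem.

\begin{theorem}\label{thm:exact}
For polygonal curves $T,B$ in $\R^d$ of total complexity $n$ and $\delta>0$, one can decide whether $\dS^k(T,B)\le\delta$ in time $O(dn^2)+n^{3k/4+O(1)}$. The hidden constants depend on neither $k$ nor $d$.
\end{theorem}

As in~\cite{CD}, we propagate reachable sets through the free-space diagram, one shortcut per round. The direct count multiplies the number of reachable intervals by $n^2$ per round. We prove that, after merging overlapping intervals, two rounds multiply it by only $n^3$. Meeting in the middle, as Horowitz and Sahni~\cite{HS} did for Subset Sum, then halves the number of rounds. We have not optimized the additive constant, so for small $k$ the bound of~\cite{CD} may be better.

Section~\ref{sec:hard} shows that two shortcuts can indeed make three independent choices among $n$ options. In $K$-Table-SUM, we are given $K$ tables of $n$ integers and must pick one integer from each so as to reach a given sum. This is the $K$-partite form of $K$-SUM.

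\begin{theorem}\label{thm:hard}
$3m$-Table-SUM reduces in polynomial time to deciding $\dS^{2m+1}(T,B)\le1$ for curves in $\R^3$ of complexity $O(mn)$. Hence, if the decision problem in $\R^3$ can be solved in $n^{\alpha k+O(1)}$ time, then $K$-Table-SUM can be solved in $n^{2\alpha K/3+O(1)}$ time for every fixed $K$.
\end{theorem}

Thus $\alpha<3/4$ would beat the meet-in-the-middle exponent $K/2$ by a constant factor. The planar reduction of~\cite{CD} spends $4K+2$ shortcuts on $K$ tables, and gives this conclusion for $\alpha<1/8$. We state the theorem as a reduction because the sharp hypothesis with exponent $\lceil K/2\rceil$ has been refuted for odd $K$~\cite{CIMY}, and Subset Sum now has algorithms faster than meeting in the middle~\cite{LY,OA}. We know of no algorithm for $K$-SUM with running time $n^{\beta K+O(1)}$ and $\beta<1/2$. The best constant in the plane remains open.

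Section~\ref{sec:apx} contains our principal result. Following~\cite{DHW}, a curve is \emph{$c$-packed} if every ball of radius $r$ contains at most length $cr$ of it.

\begin{theorem}\label{thm:apx}
Given polygonal curves $T,B$ in the plane of total complexity $n$, and $k\ge1$, $\delta>0$ and $0<\eps\le1$, a deterministic algorithm correctly reports either $\dS^k(T,B)\le(1+\eps)\delta$ or $\dS^k(T,B)>\delta$ in time $O(kn^2\eps^{-3}\log^2(n/\eps))$. If both curves are $c$-packed, the time is $O(kcn\eps^{-4}\log^2(n/\eps))$. For $\dS$ in place of $\dS^k$, both bounds hold without the factor $k$.
\end{theorem}

Sampling $B$ at spacing $\eps\delta$ is too expensive, since its edges can be arbitrarily long compared with $\delta$. We instead cut the free space of each cell into $O(1/\eps)$ bands and fill the gaps of the reachable set inside each band. This resembles the trimming of lists in approximation schemes for Subset Sum~\cite{IK}. A filled gap can be much longer than $\delta$. However, one of the two shortcuts meeting there is then long and almost parallel to the gap, and can be stretched or shortened across it. Each shortcut is changed at most once at each end, so errors do not accumulate. To avoid examining all pairs of cells, we route the shortcuts through small disks and store only their directions.

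The scheme also runs in polynomial time in any dimension (Corollary~\ref{cor:dim}), and it approximates the value of the distance for integer input (Corollary~\ref{cor:value}).

\section{Preliminaries}

Write $v_i=T(i)$, and let $\ball_\rho(v)$ be the closed ball of radius $\rho$ around $v$. For points $p=(x_p,y_p)$ and $q$ of the parametric space $[0,n_1]\times[0,n_2]$, the order $p\le q$ is coordinatewise. We call $y_p$ the \emph{height} of $p$. For a set $P$, let $\hts(P)$ be its set of heights, and let $Q(P)=\{q\mid q\ge p\text{ for some }p\in P\}$.

\begin{definition}[Free space~\cite{AG}]
The free space of the cell $(i,j)$ is the compact convex set
\[F_{i,j}=\{(x,y)\in[i-1,i]\times[j-1,j]\mid\|T(x)-B(y)\|\le\delta\}.\]
We put $H_{i,j}=\hts(F_{i,j})$.
\end{definition}

\begin{definition}[Stabber~\cite{GHMS}]
A directed segment stabs a sequence of sets if it contains one point of each, and these realising points appear in non-decreasing order. A $\rho$-stabber of a sequence of points is a segment that stabs the balls of radius $\rho$ around them.
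\end{definition}

\begin{observation}\label{obs:move}
If each endpoint of a segment is moved by at most $\gamma$, then by linear interpolation every point moves by at most $\gamma$. So the two segments have Fr\'echet distance at most $\gamma$, and a $\rho$-stabber becomes a $(\rho+\gamma)$-stabber.
\end{observation}

For a point $X$ and a set $C$, define the shadow $\mathrm{sh}_X(C)=\{Y\mid\seg{XY}\cap C\ne\emptyset\}$. For disks, the convexity claim of the next lemma also appears in~\cite{CD}.

\begin{lemma}\label{lem:wedge}
Let $O_1,O_2,\dots$ be convex, let $W_0=\R^d$, and let $W_l$ be the set of all $Y$ such that $\seg{XY}$ stabs $O_1,\dots,O_l$. Then $W_l=\mathrm{sh}_X(W_{l-1}\cap O_l)$, and $W_l$ is convex.
\end{lemma}
\begin{proof}
The segment $\seg{XY}$ stabs $O_1,\dots,O_l$ exactly if it contains a point $Z\in O_l$ such that $\seg{XZ}$ stabs $O_1,\dots,O_{l-1}$. For convexity, take $X=0$. The shadow of a convex set $C$ is $\R^d$ if $0\in C$, and otherwise it is the convex set $\bigcup_{\lambda\ge1}\lambda C$.
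\end{proof}

The following definition adapts the paths with tunnels of~\cite{DH,BDS,CD}.

\begin{definition}[Reachability]
Let $\rho\ge\delta$. There are four kinds of moves from $p\in F_{a,b}$ to $q\in F_{i,j}$.
\begin{itemize}
\item A walk: $(i,j)=(a,b)$ and $p\le q$.
\item A crossing: $(i,j)\in\{(a+1,b),(a,b+1)\}$ and $p=q$.
\item A vertical tunnel: $a=i$, $b<j$ and $x_p\le x_q$.
\item A diagonal tunnel: $a<i$, $b<j$, and $\seg{B(y_p)B(y_q)}$ is a $\rho$-stabber of $v_a,\dots,v_{i-1}$.
\end{itemize}
A point of $F_{i,j}$ is $(\rho,s)$-reachable if some sequence of moves with at most $s$ tunnels leads to it from $(0,0)\in F_{1,1}$. A point is always considered together with its cell.
\end{definition}

\begin{lemma}\label{lem:moves}
If $\dS^k(T,B)\le\delta$, then $(n_1,n_2)$ is $(\delta,k)$-reachable. If $(n_1,n_2)$ is $(\rho,k)$-reachable, then $\dS^k(T,B)\le\rho$.
\end{lemma}
\begin{proof}
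Take a shortcut curve and a traversal of cost at most $\delta$, and discard the shortcuts that stay within one edge. Assign $(x,y)$ to the cell $(\max(1,\lceil x\rceil),\max(1,\lceil y\rceil))$. Each retained part of $B$ gives a monotone path in the free space, and hence a sequence of walks and crossings. Each shortcut leads to a higher row. It gives a vertical tunnel if the column is unchanged. Otherwise it gives a diagonal tunnel, realised by points matched to $v_a,\dots,v_{i-1}$.

Conversely, introduce one shortcut per tunnel. A walk or a vertical tunnel pairs two segments whose corresponding endpoints are within distance $\rho$. A diagonal tunnel splits into such pairs at its realising points. Now apply Observation~\ref{obs:move}.
\end{proof}

A \emph{piece} of $F=F_{i,j}$ is a set $Q(\{p\})\cap F$. It is convex and has constant complexity.

\begin{observation}\label{obs:piece}
Let $R$ be a closed axis-parallel rectangle with $G=F\cap R\ne\emptyset$, and let $p$ be the lower left corner of the bounding box of $G$. Then $Q(G)\cap F=Q(\{p\})\cap F$.
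\end{observation}
Indeed, a point $q\ge p$ of $F$ lies in $G$, or lies above $R$ and dominates a leftmost point of $G$, or lies to the right of $R$ and dominates a lowest point of $G$.

\section{Exact decider algorithm}\label{sec:exact}

\subsection{Description of the algorithm}

For $a<i$, let $\Sigma_{a,i}$ be the set of pairs $(y,y')$ such that $\seg{B(y)B(y')}$ is a $\delta$-stabber of $v_a,\dots,v_{i-1}$. This relation is compact, and
\begin{equation}\label{eq:mono}
\Sigma_{a,i}\subseteq\Sigma_{a',i'}\qquad\text{whenever }a\le a'<i'\le i.
\end{equation}
We write $\Sigma_{a,i}(I)$ and $\Sigma_{a,i}^{-1}(J)$ for images and preimages. In round $s=0,1,\dots$ we evaluate the following recurrence from~\cite{CD}, taking the rows from bottom to top and each row from left to right. Sets with an index out of range are empty.
\begin{align*}
N^s_{i,j}&=\bigl(P^s_{i-1,j}\cup P^s_{i,j-1}\cup\{(0,0)\}\bigr)\cap F_{i,j},\\
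V^s_{i,j}&=\{q\in F_{i,j}\mid x_q\ge x_p\text{ for some }p\in P^{s-1}_{i,b}\text{ with }b<j\},\\
L^s_{i,j}&=H_{i,j}\cap\textstyle\bigcup_{a<i,\,b<j}\Sigma_{a,i}\bigl(\hts(P^{s-1}_{a,b})\bigr),\\
D^s_{i,j}&=\{q\in F_{i,j}\mid y_q\in L^s_{i,j}\},\\
P^s_{i,j}&=Q(N^s_{i,j}\cup V^s_{i,j}\cup D^s_{i,j})\cap F_{i,j}.
\end{align*}
We store $L^s_{i,j}$ as the sorted list of its connected components. The set $N^s_{i,j}$ consists of at most two segments on the boundary of the cell, because the sets $P$ are upward closed in convex sets. By Observation~\ref{obs:piece}, we can therefore store $P^s_{i,j}$ as one piece per component of $L^s_{i,j}$ and at most three further pieces.

We run the recurrence up to round $\lceil k/2\rceil$. We also run it on the two reversed curves up to round $\lfloor k/2\rfloor$, and reflect the result back into the original diagram. The algorithm accepts if the two final sets intersect in some cell.

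\subsection{Analysis}

\subsubsection{Correctness}

\begin{lemma}\label{lem:exactcorrect}
The set $P^s_{i,j}$ consists of the $(\delta,s)$-reachable points of $F_{i,j}$. The algorithm accepts if and only if $\dS^k(T,B)\le\delta$.
\end{lemma}
\begin{proof}
A sequence of moves starts in its last cell, or enters it by a crossing, a vertical tunnel or a diagonal tunnel. Afterwards it only walks. The recurrence lists exactly these cases, so the first claim follows by induction on $(s,j,i)$. All moves are symmetric under reversing both curves. A sequence has at most $k$ tunnels exactly if it splits into a prefix with at most $\lceil k/2\rceil$ tunnels and a suffix with at most $\lfloor k/2\rfloor$. The second claim now follows from Lemma~\ref{lem:moves}.
\end{proof}

\subsubsection{Running time}

We first compute all inner products between vertices, in $O(dn^2)$ time. No later step depends on $d$.

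\begin{lemma}\label{lem:primitive}
For intervals $I\subseteq[b-1,b]$ and $J\subseteq[j-1,j]$, the sets $\Sigma_{a,i}(I)\cap J$ and $\Sigma_{a,i}^{-1}(J)\cap I$ consist of $n^{O(1)}$ intervals and can be computed in $n^{O(1)}$ time.
\end{lemma}
\begin{proof}
Each ball meets a segment in an interval of parameters. Realising points exist exactly if these intervals are non-empty and no later one lies strictly before an earlier one. So a segment stabs the balls exactly if it stabs every subsequence of at most two. Within $I\times J$, the relation is thus an intersection of $O(n^2)$ semi-algebraic sets of constant description complexity. A cylindrical algebraic decomposition of the plane for these sets has polynomial size and takes polynomial time to compute~\cite{BPR}. It yields both projections.
\end{proof}

Call a height \emph{critical} if it is an integer, an endpoint of some $H_{i,j}$, or an endpoint of a component of $\Sigma_{a,i}^{-1}(J)$ for some $a<i$, some $j$ and $J\in\{[j-1,j],H_{i,j}\}$. There are $n^{O(1)}$ critical heights. The \emph{atoms} are the critical heights and the open intervals between consecutive ones.

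\begin{lemma}\label{lem:atom}
Let the interval $I$ lie in an atom, let $J\in\{[j-1,j],H_{i,j}\}$, and suppose that $\Sigma_{a,i}(I)\cap J\neq\emptyset$. Then $\Sigma_{a,i}(y)\cap J\ne\emptyset$ for every $y\in I$, and $\Sigma_{a,i}(I)\cap J$ is an interval.
\end{lemma}
\begin{proof}
The first claim holds because $\Sigma_{a,i}^{-1}(J)$ is a union of atoms. Each fibre $\Sigma_{a,i}(y)\cap J$ is an interval by Lemma~\ref{lem:wedge}. Suppose that $z$ belongs to no fibre. Then $I$ is partitioned into the points whose fibre meets $(-\infty,z]$ and those whose fibre meets $[z,\infty)$. Both parts are closed in $I$ by compactness, so one is empty. Hence the image lies on one side of $z$.
\end{proof}

A \emph{fragment} of round $s$ in the cell $(i,j)$ is a component of the intersection of $\hts(P^s_{i,j})$ with an atom. Let $f_s$ count these fragments over all cells. The heights of a piece form an interval, and each critical height adds at most two fragments per cell. Therefore
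\begin{equation}\label{eq:count}
f_s\le n^{O(1)}+\sum_{i,j}\bigl(\text{number of components of }L^s_{i,j}\bigr).
\end{equation}
Together with Lemma~\ref{lem:atom}, this shows that $f_0$ and $f_1$ are in $n^{O(1)}$.

\begin{lemma}\label{lem:twostep}
For all $s\ge0$ we have $f_{s+2}\le n^3f_s+n^{O(1)}$.
\end{lemma}
\begin{proof}
Fix a cell $(i',j')$. By~\eqref{eq:count}, it suffices to write $L^{s+2}_{i',j'}$ as a union of $nf_s+n^{O(1)}$ intervals.

Let $i<i'$ and $j<j'$. For a fragment $I$ of round $s$ in a cell $(a,b)$ with $a<i$ and $b<j$, put
\[\Lambda(I,i,j)=\Sigma_{a,i}(I)\cap[j-1,j],\qquad
E(I,i,j)=\hts\bigl(Q(\{q\in F_{i,j}\mid y_q\in\Lambda(I,i,j)\})\cap F_{i,j}\bigr).\]
The first set is an interval by Lemma~\ref{lem:atom}. The second is the projection of a convex set, so it is an interval too, and it contains $\Lambda(I,i,j)\cap H_{i,j}$. The set $\hts(P^{s+1}_{i,j})$ is the union of the intervals $E(I,i,j)$ and at most three others.

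Call $E(I,i,j)$ \emph{plain} if it is non-empty and contains no critical height. In each cell $(i,j)$, the union of all remaining intervals has $n^{O(1)}$ components, as all but three of its components contain a critical height. By Lemma~\ref{lem:primitive}, these unions contribute $n^{O(1)}$ intervals to $L^{s+2}_{i',j'}$ in total.

Now fix $I$ and $j$, which can be done in at most $nf_s$ ways, and abbreviate the two sets to $\Lambda_i$ and $E_i$. Let $\mathcal I$ be the set of columns $i$ for which $E_i$ is plain and its contribution $J_i=\Sigma_{i,i'}(E_i)\cap H_{i',j'}$ is non-empty. Each such $J_i$ is an interval by Lemma~\ref{lem:atom}. We show that they have a common point, so that their union is a single interval.

For $i\in\mathcal I$, the interval $\Lambda_i$ meets $H_{i,j}$. It contains no endpoint of $H_{i,j}$, since that would be a critical height in $E_i$. Hence $\Lambda_i\subseteq H_{i,j}$, and so $\Lambda_i\subseteq E_i$. Let $i_1=\min\mathcal I$ and $i_2=\max\mathcal I$, and pick $y\in\Lambda_{i_2}$. By~\eqref{eq:mono}, we have $y\in\Lambda_i\subseteq E_i$ for all $i\in\mathcal I$. Lemma~\ref{lem:atom}, applied to $E_{i_1}$, gives $y'\in H_{i',j'}$ with $(y,y')\in\Sigma_{i_1,i'}$. By~\eqref{eq:mono} again, $y'\in J_i$ for all $i\in\mathcal I$.
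\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Lemma~\ref{lem:twostep} gives $f_s\le n^{3s/2+O(1)}$. In round $s$, we apply Lemma~\ref{lem:primitive} to each fragment of round $s-1$ and each cell, and then sort and merge the resulting intervals. Since $s\le\lceil k/2\rceil$ and $k\le n$, all rounds together take $n^{3k/4+O(1)}$ time.

In each cell, the final test intersects $F_{i,j}$ with a union of upper right quadrants and a union of lower left quadrants. We sweep over the corners of the quadrants by height. At each such height, and between consecutive ones, the two unions overlap in a possibly degenerate rectangle, which we test against $F_{i,j}$ in constant time. Correctness is Lemma~\ref{lem:exactcorrect}.
\end{proof}

\section{Approximate decision algorithms}\label{sec:apx}

In this section the curves are planar unless stated otherwise. Put
\[\eta=1/\lceil27/\eps\rceil,\qquad\delta_1=(1+3\eta)\delta,\qquad\delta_2=(1+15\eta)\delta,\qquad\delta_3=(1+27\eta)\delta\le(1+\eps)\delta.\]

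\subsection{Description of the algorithm}

\subparagraph{Bands}
Let $H_{i,j}=[y_{\min},y_{\max}]$ be non-empty, and let $\ell(y)=\min\{x\mid(x,y)\in F_{i,j}\}$. This function is convex. With $y^*$ a minimizer, it is non-increasing up to $y^*$ and non-decreasing afterwards. Divide $[y_{\min},y^*]$ into $1/\eta$ closed intervals of equal length, the \emph{lower bands}. The interval $[y^*,y_{\max}]$ is the \emph{upper band}.

\subparagraph{Admissible shortcuts}
Fix a convex polygon $\Pi$ with $O(1/\eta)$ sides and $\ball_{(1+\eta)\delta}(0)\subseteq\Pi\subseteq\ball_{(1+2\eta)\delta}(0)$. One such polygon is the convex hull of the points of a grid of spacing $\eta\delta/2$ in the larger disk. Build a balanced binary search tree on $1,\dots,n_1-1$, where a node counts as its own ancestor and descendant. For each node $m$, choose a set $Z_m$ of $O(\eta^{-2})$ grid points such that the disks $\ball_{\eta\delta}(z)$ with $z\in Z_m$ cover $\ball_\delta(v_m)$.

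For $z\in Z_m$ and a descendant $l$ of $m$, let $W(m,z,l)$ be the set of all $Y$ such that $\seg{zY}$ stabs $v_m+\Pi,\dots,v_l+\Pi$. The indices run downwards if $l<m$. For $a<i$, a segment $\seg{XY}$ is \emph{$(a,i)$-admissible} if there are a common ancestor $m$ of $a$ and $i-1$ with $a\le m\le i-1$, and a point $z\in Z_m$, such that
\[X\in W(m,z,a),\qquad Y\in W(m,z,i-1),\qquad\seg{XY}\cap\ball_{\eta\delta}(z)\ne\emptyset.\]
This is a closed condition on $(X,Y)$.

\subparagraph{Putting things together}
We evaluate the recurrence of Section~\ref{sec:exact} for $s=0,\dots,k$ with two changes.
\begin{enumerate}
\item In $L^s_{i,j}$, the relation $\Sigma_{a,i}$ is replaced by the set of pairs $(y,y')$ for which $\seg{B(y)B(y')}$ is $(a,i)$-admissible.
\item We set $D^s_{i,j}=\{q\in F_{i,j}\mid y_q\in\mathrm{conv}(L^s_{i,j}\cap J)\text{ for some band }J\}$.
\end{enumerate}
For the rest of this section, the symbols refer to the modified sets. Each $P^s_{i,j}$ is now a union of $O(1/\eta)$ pieces. The algorithm accepts if $(n_1,n_2)\in P^k_{n_1,n_2}$.

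\subsection{Analysis of the approximation algorithm}

\subsubsection{Correctness}

\begin{lemma}\label{lem:admissible}
Every $\delta$-stabber of $v_a,\dots,v_{i-1}$ is $(a,i)$-admissible. Every $(a,i)$-admissible segment is a $\delta_1$-stabber of these points.
\end{lemma}
\begin{proof}
Let $\seg{XY}$ be a $\delta$-stabber, let $m$ be the lowest common ancestor of $a$ and $i-1$, and let $r$ be the realising point for $v_m$. Choose $z\in Z_m$ within distance $\eta\delta$ of $r$. By Observation~\ref{obs:move}, $\seg{zX}$ is a $(1+\eta)\delta$-stabber of $v_m,\dots,v_a$, and $\seg{zY}$ is one of $v_m,\dots,v_{i-1}$. So $\seg{XY}$ is admissible.

Conversely, let $m$ and $z$ witness admissibility, and take $r\in\seg{XY}\cap\ball_{\eta\delta}(z)$. The segments $\seg{zX}$ and $\seg{zY}$ are $(1+2\eta)\delta$-stabbers of the two sequences, so $\seg{rX}$ and $\seg{rY}$ are $\delta_1$-stabbers. Reverse the first and append the second.
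\end{proof}

The next lemma allows us to fill the gaps in a band, however long the band is.

\begin{lemma}[Sliding]\label{lem:slide}
Let $(x,y)\in F_{i,j}$, let $y$ and $y'$ lie in a common lower band, and let $\rho\le2\delta$.
\begin{enumerate}
\item[(i)] If $x\ge i-\frac12$ and $\seg{X\,B(y')}$ is a $\rho$-stabber of a sequence ending with $v_{i-1}$, then $\seg{X\,B(y)}$ is a $(\rho+12\eta\delta)$-stabber of that sequence.
\item[(ii)] If $x\le i-\frac12$ and $\seg{B(y)\,X}$ is a $\rho$-stabber of a sequence starting with $v_i$, then $\seg{B(y')\,X}$ is a $(\rho+12\eta\delta)$-stabber of that sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
First consider any $\rho$-stabber $\seg{XY}$ of a sequence ending with $v$, with last realising point $r$. For $\lambda\ge0$, put $Y_\lambda=r+\lambda(Y-r)$. The segment $\seg{XY_\lambda}$ begins with $\seg{Xr}$, so it is still a $\rho$-stabber. Every point $Y'$ satisfies
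\[Y'-Y_\lambda=(Y'-v)-\lambda(Y-v)-(1-\lambda)(r-v).\]
By Observation~\ref{obs:move}, replacing $Y$ by $Y'$ thus increases the radius by at most
\begin{equation}\label{eq:slide}
\|(Y'-v)-\lambda(Y-v)\|+2\delta|1-\lambda|.
\end{equation}

Let $u=v_i-v_{i-1}$ and $w=B(y)-T(x)$, so that $\|w\|\le\delta$. We have $B(y')-B(y)=t(B(y^*)-B(y_{\min}))$ for some $|t|\le\eta$. Both $B(y^*)$ and $B(y_{\min})$ are within distance $\delta$ of $\seg{v_{i-1}v_i}$. Hence
\[B(y')-B(y)=\tau u+\omega\qquad\text{with }|\tau|\le\eta\text{ and }\|\omega\|\le2\eta\delta.\]

(i) Put $\alpha=x-(i-1)\ge\frac12$. Then $B(y)-v_{i-1}=\alpha u+w$ and $B(y')-v_{i-1}=(\alpha+\tau)u+w+\omega$. Take $\lambda=\alpha/(\alpha+\tau)$. Since $\eta\le\frac16$, we have $|1-\lambda|\le3\eta$ and $0<\lambda\le\frac32$. With $Y=B(y')$ and $Y'=B(y)$, the multiples of $u$ cancel, and~\eqref{eq:slide} is at most
\[\|(1-\lambda)w-\lambda\omega\|+6\eta\delta\le12\eta\delta.\]

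(ii) Reverse the segment and the sequence, and put $\alpha=i-x\ge\frac12$. Then $B(y)-v_i=-\alpha u+w$ and $B(y')-v_i=-(\alpha-\tau)u+w+\omega$. Take $\lambda=(\alpha-\tau)/\alpha$, so that $|1-\lambda|\le2\eta$. With $Y=B(y)$ and $Y'=B(y')$, the bound~\eqref{eq:slide} is at most $\|(1-\lambda)w+\omega\|+4\eta\delta\le8\eta\delta$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Every $p\in P^s_{i,j}$ satisfies one of the following.
\begin{enumerate}
\item[(a)] The point $p$ is $(\delta_3,s)$-reachable.
\item[(b)] We have $x_p<i-\frac12$, and there is a $(\delta_3,s)$-reachable $p'\in F_{i,j}$ with $x_{p'}\le x_p$ and $y_{p'}>y_p$, such that $y_p$ and $y_{p'}$ lie in a common lower band.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $(s,j,i)$. Choose $q\le p$ in $N^s_{i,j}\cup V^s_{i,j}\cup D^s_{i,j}$.

If $q\in N^s_{i,j}$, then $q$ is the origin or comes from the top or right side of a neighbouring cell. There (b) is impossible. So $q$ is $(\delta_3,s)$-reachable, and a walk gives (a) for $p$.

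If $q\in V^s_{i,j}$, then $x_r\le x_q$ for some $r\in P^{s-1}_{i,b}$ with $b<j$. Both (a) and (b) provide a $(\delta_3,s-1)$-reachable point of $F_{i,b}$ that is not to the right of $r$. A vertical tunnel from that point gives (a) for $p$.

Now let $q\in D^s_{i,j}$. We first show:
\begin{quote}
$(*)$ For every $y\in L^s_{i,j}$ there are $a<i$, $b<j$ and a $(\delta_3,s-1)$-reachable $r'\in F_{a,b}$ such that $\seg{B(y_{r'})B(y)}$ is a $\delta_2$-stabber of $v_a,\dots,v_{i-1}$.
\end{quote}
By Lemma~\ref{lem:admissible}, there is an $r\in P^{s-1}_{a,b}$ for which $\seg{B(y_r)B(y)}$ is a $\delta_1$-stabber. If $r$ satisfies (a), take $r'=r$. Otherwise take the point $r'$ from (b), and apply Lemma~\ref{lem:slide}(ii) in the cell $(a,b)$. This proves $(*)$. In particular, every point of $F_{i,j}$ with height in $L^s_{i,j}$ is $(\delta_3,s)$-reachable.

By the definition of $D^s_{i,j}$, some band contains heights $y^-,y^+\in L^s_{i,j}$ with $y^-\le y_q\le y^+$. If it is the upper band, then $\ell(y^-)\le\ell(y_q)\le x_q$. So $(\ell(y^-),y^-)\le p$, and (a) holds.

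If it is a lower band, put $p'=(\ell(y^+),y^+)$. This point is $(\delta_3,s)$-reachable, and $x_{p'}\le\ell(y_q)\le x_p$. If $y_p\ge y^+$, then $p'\le p$ and (a) holds. Otherwise $y^-\le y_p<y^+$, so $y_p$ lies in the band. If $x_p<i-\frac12$, then (b) holds. If $x_p\ge i-\frac12$, apply Lemma~\ref{lem:slide}(i) to the $\delta_2$-stabber that $(*)$ gives for $y^+$. The result is a $\delta_3$-stabber from $B(y_{r'})$ to $B(y_p)$, so (a) holds.
\end{proof}

\begin{lemma}\label{lem:apxcorrect}
If $\dS^k(T,B)\le\delta$, the algorithm accepts. If it accepts, then $\dS^k(T,B)\le(1+\eps)\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:admissible}, both changes to the recurrence only enlarge its sets. So the first claim follows from Lemmas~\ref{lem:moves} and~\ref{lem:exactcorrect}. The point $(n_1,n_2)$ cannot satisfy (b). If the algorithm accepts, this point is therefore $(\delta_3,k)$-reachable, and Lemma~\ref{lem:moves} applies.
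\end{proof}

\begin{corollary}\label{cor:dim}
For curves in $\R^d$, a $(1+\eps)$-approximate decision can be made in $O(dn^2)+(n/\eps)^{O(1)}$ time, for every $k$.
\end{corollary}
\begin{proof}
Declare exactly the $\delta$-stabbers admissible, and compute $L^s_{i,j}$ with Lemma~\ref{lem:primitive}. The proofs of Lemmas~\ref{lem:slide}--\ref{lem:apxcorrect} do not use the dimension.
\end{proof}

\subsubsection{Running time}

\begin{lemma}\label{lem:pre}
Each non-empty $W(m,z,l)$ is an intersection of $O(1/\eta)$ halfplanes. All these sets can be computed in $O(n\eta^{-3}\log n\log(1/\eta))$ time.
\end{lemma}
\begin{proof}
The descendants of $m$ form a range of indices. For each $m$ and $z$, we move outwards from $m$ in both directions and apply the recursion of Lemma~\ref{lem:wedge}. Each step computes the shadow of a compact convex polygon $C$, given by halfplanes. The cases $C=\emptyset$ and $z\in C$ are trivial.

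Otherwise, we claim that $\mathrm{sh}_z(C)$ is the intersection of the cone spanned by $C$ from $z$ with those defining halfplanes of $C$ that do not contain $z$. The shadow clearly lies in this intersection. Conversely, let $Y$ be in the intersection. The ray from $z$ through $Y$ meets $C$ in some point $Y_0$. Either $Y_0\in\seg{zY}$, or $Y\in\seg{zY_0}$. In the latter case, $Y$ also lies in the defining halfplanes that contain $z$, so $Y\in C$. This proves the claim.

The cone is described by at most three halfplanes. By induction, every other halfplane has the outer normal of a side of $\Pi$, and one halfplane per normal suffices. A step thus takes $O(\eta^{-1}\log(1/\eta))$ time. There are $O(n\eta^{-2}\log n)$ triples $(m,z,l)$.
\end{proof}

\begin{lemma}\label{lem:ds}
Fix a disk $K$. Given a set of segments, call a point $Y$ lit if $\seg{XY}$ meets $K$ for some point $X$ on one of them. Over a sequence of at most $N$ insertions, we can insert a segment, or find the first and last lit points of a query segment, in $O(\log N)$ amortized time.
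\end{lemma}
\begin{proof}
For a unit vector $u$, let $K^u=\{r+tu\mid r\in K,\ t\ge0\}$. Then $\seg{XY}$ meets $K$ exactly if $X\in K^{-u}$ and $Y\in K^u$ for some $u$. For necessity, take the direction of the segment, or any $u$ if $X=Y$. For sufficiency, write $X=r-tu$ and $Y=r'+t'u$. Either $t=t'=0$, or $(t'X+tY)/(t+t')=(t'r+tr')/(t+t')\in K$.

For a segment or point $S$, let $A(S)=\{u\mid S\cap K^u\ne\emptyset\}$. This is the whole circle if $S$ meets $K$. Otherwise it is the closed arc of directions of the convex set $S-K$. It can be computed in constant time. We maintain the union $U$ of the arcs $-A(S)$ over all inserted $S$, as disjoint arcs in a balanced search tree. An insertion deletes the arcs it merges with, so it takes $O(\log N)$ amortized time. A point $Y$ is lit exactly if $A(Y)$ meets $U$.

Consider a query segment starting at $Y_0$, and assume $U\ne\emptyset$. If $A(Y_0)$ meets $U$, then $Y_0$ is the first lit point. Otherwise $A(Y_0)$ lies in a gap of $U$ with endpoints $u_1,u_2\in U$, which we find by one search. If $Y$ is lit, then the connected set $A(\seg{Y_0Y})$ meets both this gap and $U$, so it contains $u_1$ or $u_2$. Thus $\seg{Y_0Y}$ meets $K^{u_1}\cup K^{u_2}$, all of whose points are lit. The first lit point is therefore the first point of the query segment in $K^{u_1}\cup K^{u_2}$, if there is one. The last lit point is found symmetrically.
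\end{proof}

\begin{lemma}\label{lem:time}
Given a list of the $M$ cells with non-empty free space, the algorithm can be implemented in $O(k(M+n)\eps^{-3}\log^2(n/\eps))$ time.
\end{lemma}
\begin{proof}
We sort the listed cells and visit only these. Each round starts with an empty structure of Lemma~\ref{lem:ds} for every pair $(m,z)$, with $K=\ball_{\eta\delta}(z)$. Row $j$ is handled in two passes.

The first pass computes $P^s_{i,j}$. For each ancestor $m\le i-1$ of $i-1$ and each $z\in Z_m$, we intersect the $j$th edge of $B$ with $W(m,z,i-1)$ in $O(1/\eta)$ time. We cut the result along the bands and query the structure of $(m,z)$ with each part. For each band, we keep the lowest and the highest answer over all $(m,z)$. The set $N^s_{i,j}$ is read off the two neighbouring cells. For $V^s_{i,j}$, we maintain the least $x$-coordinate in $\bigcup_{b<j}P^{s-1}_{i,b}$.

The second pass goes through the cells $(a,j)$ with $a<n_1$. For each ancestor $m\ge a$ of $a$ and each $z\in Z_m$, we intersect the $j$th edge of $B$ with $W(m,z,a)$. We restrict the result to the heights of each piece of $P^{s-1}_{a,j}$ and insert these segments into the structure of $(m,z)$.

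During the first pass over row $j$, the structures contain exactly the segments from the rows $b<j$. By the definition of admissibility, the two answers kept for a band $J$ are thus the extreme points of $L^s_{i,j}\cap J$. These determine $D^s_{i,j}$. In each round, a cell causes $O(\eta^{-3}\log n)$ operations of amortized cost $O(\log(n/\eta))$. Adding the preprocessing of Lemma~\ref{lem:pre} gives the bound.
\end{proof}

\subsection{Modified algorithm for $c$-packed curves}

As in~\cite{DH,CD}, we first simplify the curves. The last sentence of the following lemma is from~\cite[Section~4.4]{CD}, and the rest is from~\cite{DHW}.

\begin{lemma}[\cite{DHW,CD}]\label{lem:simp}
Let $T,B$ be $c$-packed with total complexity $n$, and let $0<\mu<\delta'$. In linear time one can compute curves $T',B'$ of no larger complexity, within Fr\'echet distance $\mu$ of $T$ and $B$ respectively, such that $O(M)$ cells have non-empty $\delta'$-free space, where $M=cn\delta'/\mu$. In the plane, these cells can be listed in $O(M\log M)$ time.
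\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
For general curves, use Lemmas~\ref{lem:apxcorrect} and~\ref{lem:time} with $M\le n^2$.

For $c$-packed curves we may assume $c\le2n$. Apply Lemma~\ref{lem:simp} with $\mu=\eps\delta/8$ and $\delta'=\delta+2\mu$, and run the algorithm on $T',B'$ with threshold $\delta'$ and accuracy $\eps/4$. Here $M=O(cn/\eps)$, which gives the running time. A traversal of $B$ and $B'$ of cost at most $\mu$ transfers the endpoints of shortcuts from either curve to the other, in order. By Observation~\ref{obs:move} and the triangle inequality, $|\dS^k(T,B)-\dS^k(T',B')|\le2\mu$. So rejection implies $\dS^k(T,B)>\delta$, and acceptance implies
\[\dS^k(T,B)\le(1+\eps/4)^2\delta+\eps\delta/4\le(1+\eps)\delta.\]

For $\dS$, drop the index $s$ and perform a single round. This is well defined because every tunnel starts in a strictly lower row. The proofs are unchanged, except that tunnels are no longer counted.
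\end{proof}

\subsection{Approximating the value}

\begin{corollary}\label{cor:value}
If the vertices have integer coordinates in $[-U,U]$, where $U\ge2$, then $\dS^k(T,B)$ can be approximated within a factor of $1+\eps$ using $O(\log(n/\eps)+\log\log U)$ calls to the algorithm of Theorem~\ref{thm:apx}. The same holds for $\dS(T,B)$.
\end{corollary}
\begin{proof}
We first show that a positive distance $\delta=\dS^k(T,B)$ is at least $\delta_0=(nU)^{-O(n)}$. We may assume $\gamma_0=7U\delta\le1$. Repeatedly delete inner vertices of $T$ that lie on the segment between their neighbours. By integrality, each remaining inner vertex is at distance at least $1/(3U)$ from that segment.

Take a sequence of $O(n)$ moves as in Lemma~\ref{lem:moves}, and consider a diagonal tunnel from $p$ to $q$. Suppose that $[m-\gamma_0,m+\gamma_0]\subseteq[x_p,x_q]$ for an integer $m$. Then $T(m-\gamma_0)$, $v_m$ and $T(m+\gamma_0)$ are within distance $\delta$ of three ordered points of a segment. So $v_m$ is within distance $2\delta$ of the segment between the other two. This distance is at least $\gamma_0/(3U)>2\delta$, a contradiction. Hence there is an $l\in\{1,\dots,n_1\}$ such that, for $\gamma=\gamma_0$,
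\begin{equation}\label{eq:lp}
l-1-\gamma\le x_p\le x_q\le l+\gamma.
\end{equation}
Now treat $\gamma$ and the points of the sequence as variables. Minimize $\gamma$ subject to membership in the cells, the order and equality conditions of the moves, the inequalities~\eqref{eq:lp} for the diagonal tunnels, and $\|T(x_p)-B(y_p)\|_\infty\le\gamma$ for all points $p$. This linear program has $O(n)$ variables and integer coefficients of size $O(nU)$, and it is feasible with $\gamma=\gamma_0$. A solution with $\gamma=0$ would give $\dS^k(T,B)=0$. By Cramer's rule, the optimum is thus at least $(nU)^{-O(n)}$, which proves the claim.

Use accuracy $\eps/3$ in all calls. One call with threshold $\delta_0/3$ decides whether the distance is zero. Otherwise this threshold is rejected, while any threshold of at least $3U$ is accepted. Binary search among the $O(\eps^{-1}n\log(nU))$ thresholds $(1+\eps/3)^t\delta_0/3$ in this range finds a rejected threshold $\delta'$ whose successor is accepted. The distance then lies in $(\delta',(1+\eps)\delta']$.
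\end{proof}

\section{Hardness}\label{sec:hard}

\subsection{General idea}

Buchin, Driemel and Speckmann~\cite{BDS} encode a partial sum by the point at which the shortcut curve touches a \emph{mirror}, an edge of $B$ that runs against the direction of $T$. Small back-and-forth movements of $T$ force each shortcut through a given point. Conradi and Driemel~\cite{CD} select a table entry by a choice among $n$ mirrors. We use these ideas, and add a choice that is encoded in $T$.

In $\R^3$, we force shortcuts to pass close to a line, which we call the axis of a \emph{slit}. In each gadget, the shortcut curve arrives from the left at one of $n$ front mirrors, returns through one of $n$ slits to one of $n$ back mirrors, and continues to the right. These slits constrain only leftward segments, so the two rightward shortcuts can be matched to the unused ones.

\subsection{Construction}

In this section, $x,y,z$ are the coordinates of $\R^3$. Let the tables be $S_i=\{s_{i,1},\dots,s_{i,n}\}$ for $1\le i\le3m$. By shifting $S_1$, we make the target sum zero. Let $W=1+\sum_i\max_l|s_{i,l}|$, and put
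\[\kappa=\frac1{CmnW},\qquad\lambda=\kappa^2,\qquad\zeta=\kappa^3,\qquad\theta=\frac{\lambda}{100W},\qquad\lambda_t=(-1)^t\lambda.\]
Here $C$ is a sufficiently large absolute integer, on which the constants in $O(\cdot)$ do not depend. The quantities $n\lambda$, $\zeta/\lambda$, $n\lambda^2/\zeta$ and $m\zeta/\theta$ are all in $O(1/C)$. Multiply all table entries by $\theta$. Then partial sums have absolute value at most $\lambda/100$, and a non-zero sum has absolute value at least $\theta$.

\subparagraph{Slits}
A slit at $o$ is the path through the points $o+(1-\zeta)u_l$ for $l=1,\dots,4$, where
\begin{align*}
u_{1,2}&=(\tfrac35,\pm\tfrac45,0),&u_{3,4}&=(-\tfrac35,\pm\tfrac45,0)&&\text{for a \emph{right slit},}\\
u_{1,2}&=(-\tfrac35,0,\pm\tfrac45),&u_{3,4}&=(\tfrac35,0,\pm\tfrac45)&&\text{for a \emph{left slit}.}
\end{align*}
Its \emph{axis} is the line through $o$ orthogonal to all $u_l$.

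\subparagraph{Target curve}
Let $g=(0,\lambda/4,-\lambda/4)$, $a_t=(10t+0.8,\lambda_t,0)$ and $a'_t=(10t-0.8,\lambda_{t+1},0)$. For $1\le t\le m$, the \emph{guides} of gadget $t$ are the edges $A_t$ from $a_t-g$ to $a_t+g$ and $A'_t$ from $a'_t-g$ to $a'_t+g$. Gadgets $0$ and $m+1$ have the one-point guides $A'_0=a'_0$ and $A_{m+1}=a_{m+1}$.

For $1\le t\le m$, the curve $G_t$ consists of $n$ blocks. Block $l$ is a copy of $A_t$, a left slit at $(10t+l\lambda,0,-s_{3t-1,l}/2)$, and a copy of $A'_t$. For $1\le t\le m+1$ and $h_t=(-1)^t(1+\lambda/2)$, the curve $R_t$ visits
\[(10t-9.5,h_t,0),\ \ (10t-6,h_t,0),\ \ \text{a right slit at }(10t-5,\lambda_t,0),\ \ (10t-4,h_t,0),\ \ (10t-0.5,h_t,0).\]
The curve $T$ is $A'_0,R_1,G_1,R_2,\dots,G_m,R_{m+1},A_{m+1}$. Consecutive parts are always joined by straight edges.

\subparagraph{Base curve}
The vectors $\nu^\pm(s)=(\pm(8-s^2),4s,4s)/(8+s^2)$ have unit length and are orthogonal to $g$. The \emph{front mirrors} of gadget $t$ are the edges $A_t+\nu^+(s)$ for $s\in S_{3t-2}$. Its \emph{back mirrors} are the edges $A'_t+\nu^-(s)$ for $s\in S_{3t}$. All are traversed in direction $-g$.

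The curve $B$ starts at the one-point back mirror $a'_0+\nu^-(0)$. For $t=1,\dots,m$, it visits the front mirrors and then the back mirrors of gadget $t$. It ends at the one-point front mirror $a_{m+1}+\nu^+(0)$. Every edge entering or leaving a mirror connects it to a \emph{hub}, which is $(10t+2.5,3(-1)^t,0)$ for front mirrors and $(10t-2.5,-3(-1)^t,0)$ for back mirrors. Consecutive hubs are joined by $O(1)$ edges at distance more than $2.1$ from the $x$-axis.

Both curves have $O(mn)$ vertices, with rational coordinates of $O(\log(mnW))$ bits. A point on a front mirror of gadget $t$ has $x=10t+1.8+O(\lambda^2)$ and $|y-\lambda_t|,|z|\le0.3\lambda$. A point on a back mirror has $x=10t-1.8+O(\lambda^2)$ and $|y-\lambda_{t+1}|,|z|\le0.3\lambda$.

\subsection{Correctness}

Call a segment \emph{flat} if $|dy/dx|\le\lambda$ and $|dz/dx|\le\lambda$ along it. Every segment between two mirrors with $x$-extent at least $3$ is flat.

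\begin{lemma}\label{lem:slit}
(i) A flat rightward $1$-stabber of the vertices of a right slit passes within distance $O(\zeta)$ of its axis. The same holds for leftward segments and left slits. (ii) A point within distance $O(\lambda)$ of $o$ and within distance $\zeta/2$ of the axis is within distance $1$ of all four vertices.
\end{lemma}
\begin{proof}
(i) The unit ball around the $l$th vertex lies in the halfspace $\langle X-o,u_l\rangle\ge-\zeta$. Along the segment, the left-hand side increases for $l=1,2$ and decreases for $l=3,4$. So the second realising point lies in all four halfspaces, and their intersection is within distance $O(\zeta)$ of the axis. (ii) The squared distance to a vertex is at most $(1-\zeta/2)^2+O(\lambda^2)\le1$.
\end{proof}

\begin{lemma}\label{lem:touch}
If a point of $B$ is within distance $1$ of a point of $T$, then the former lies on a mirror, and the latter is its orthogonal projection on a copy of the corresponding guide.
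\end{lemma}
\begin{proof}
The curve $T$ stays within distance $1+\lambda/2$ of the $x$-axis, which excludes the edges between hubs. Let $X$ lie on a front mirror $A_t+\nu$ or on an edge between this mirror and its hub. Back mirrors are symmetric. We have $10t+1.7\le x(X)\le10t+2.5$ and $(-1)^ty(X)>0$. Moreover, $\langle X-a_t,\nu\rangle\ge1$, with equality only on the mirror.

The first edge of $R_{t+1}$ has $(-1)^ty<-1$, so it is too far from $X$. The $x$-coordinate excludes everything else, except for the part of $T$ from the end of $R_t$ to the start of $R_{t+1}$ (or to the end of $T$). Every vertex $v$ of this part that is not on a copy of $A_t$ has $x(v)\le10t+0.7$, and hence $\langle v-a_t,\nu\rangle<0$. So every point $Y$ of this part has $\langle Y-a_t,\nu\rangle\le0$, with equality only on the copies of $A_t$. If $\|X-Y\|\le1$, both inequalities must be tight and $X=Y+\nu$.
\end{proof}

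Suppose that $s_i\in S_i$ has been selected for each $i$. Let $X_t$ be a point on the selected front mirror of gadget $t$, and let $X'_t$ be a point on the selected back mirror. Put $\alpha_t=y(X_t)-\lambda_t$, $\beta_t=y(X'_t)-\lambda_{t+1}$, $z_t=z(X_t)$ and $z'_t=z(X'_t)$. Then $\beta_0=\alpha_{m+1}=0$. Consider the equations
\begin{equation}\label{eq:system}
\beta_{t-1}+\alpha_t=0,\qquad\alpha_t+z_t=s_{3t-2},\qquad z_t+z'_t=-s_{3t-1},\qquad\beta_t+z'_t=s_{3t},
\end{equation}
where $1\le t\le m+1$ in the first and $1\le t\le m$ in the others. The second and fourth always hold up to $O(\lambda^3)$, by the definition of the mirrors. Together, the four equations give $\beta_t=\beta_{t-1}+s_{3t-2}+s_{3t-1}+s_{3t}$.

\begin{lemma}\label{lem:sound}
If $\dS^{2m+1}(T,B)\le1$, then the Table-SUM instance has a solution.
\end{lemma}
\begin{proof}
Fix a shortcut curve and a traversal of cost at most $1$. Mirrors run against their guides. By Lemma~\ref{lem:touch}, the curve therefore retains no part of $B$ of positive length. It is a chain of shortcuts whose endpoints lie on mirrors and are matched to guides.

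Since $R_t$ contains no guide, a single shortcut $\sigma_t$ is matched to all of it. This shortcut runs from a gadget with index less than $t$ to one with index at least $t$, so it is flat and rightward. By Lemma~\ref{lem:slit}(i), it has $y=\lambda_t+O(\zeta)$ at $x=10t-5$. Suppose that $\sigma_t=\sigma_{t+1}$. Its start has $x\le10t-8$, and extrapolation gives $|y|\ge1.6\lambda-O(\zeta)$ there. But all mirrors have $|y|\le1.3\lambda$. So the $\sigma_t$ are distinct, and $\sigma_t$ runs from gadget $t-1$ to gadget $t$.

The point of $\sigma_t$ at $x=10t-5$ is a convex combination of its endpoints with both weights at least $0.3$. If $\sigma_t$ started on a front mirror or ended on a back mirror, this point would have
\[(-1)^ty\le0.7\cdot1.3\lambda-0.3\cdot0.7\lambda=0.7\lambda,\]
a contradiction. Hence $\sigma_t=\seg{X'_{t-1}X_t}$, with $X'_{t-1}$ on a back mirror and $X_t$ on a front mirror.

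At most $m$ shortcuts remain, so $\seg{X_tX'_t}$ is a single shortcut for each $1\le t\le m$. It is flat and leftward. It is matched to a subcurve from a copy of $A_t$ to a later copy of $A'_t$, which contains a left slit. This slit selects $s_{3t-1}$, and the two mirrors select $s_{3t-2}$ and $s_{3t}$.

The midpoint of each shortcut has the $x$-coordinate of the axis of its slit, up to $O(n\lambda)$. By flatness and Lemma~\ref{lem:slit}(i), the first and third equations of~\eqref{eq:system} hold up to $O(\zeta+n\lambda^2)=O(\zeta)$. Summing over $t$ gives $|\sum_is_i|=O(m\zeta)<\theta$, so $\sum_is_i=0$.
\end{proof}

\begin{lemma}\label{lem:complete}
If the Table-SUM instance has a solution, then $\dS^{2m+1}(T,B)\le1$.
\end{lemma}
\begin{proof}
Let $\sum_is_i=0$. Then~\eqref{eq:system} has an exact solution with $\beta_0=\alpha_{m+1}=0$, in which every unknown is a partial sum up to sign. Choose $X_t$ and $X'_t$ on the selected mirrors with the resulting $y$-coordinates. Their $z$-coordinates agree with the solution up to $O(\lambda^3)$. The path $X'_0,X_1,X'_1,\dots,X'_m,X_{m+1}$ is a $(2m+1)$-shortcut curve of $B$.

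Match its two ends to the ends of $T$. For $1\le t\le m$, match $X_t$ and $X'_t$ to their projections on the guides in the block $l$ with $s_{3t-1,l}=s_{3t-1}$. By Observation~\ref{obs:move}, it remains to assign the vertices of $T$ in between to points of the shortcuts, in order and within distance $1$.

On $\seg{X_tX'_t}$, assign all these vertices to the point with $x=10t+l\lambda$. It is at distance $0.8+O(n\lambda)$ from the vertices of the guides. It is within distance $O(n\lambda^2)\le\zeta/2$ of the axis of the slit, so Lemma~\ref{lem:slit}(ii) applies.

On $\seg{X'_{t-1}X_t}$, we have $|y-\lambda_t|,|z|\le\lambda/50$ throughout. Assign the right slit of $R_t$ to the point with $x=10t-5$, again using Lemma~\ref{lem:slit}(ii). Assign each other vertex of $R_t$ to the point with the same $x$-coordinate, which is at distance at most $1-\lambda/2+\lambda/25$.

Each remaining vertex belongs to some block $l$ of $G_r$, where $r\in\{t-1,t\}$. Assign the vertices of $A_r$ and the first two vertices of the slit to the point with $x=10r+(l-\frac12)\lambda$. Assign the other vertices of the block to the point with $x=10r+(l+\frac12)\lambda$. The guides are again at distance $0.8+O(n\lambda)$. If a slit vertex $o+(1-\zeta)u$ is assigned to $X$, then
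\[\langle X-o,u\rangle\ge0.3\lambda-0.8(\lambda/50+\lambda/200)>0.\]
So their squared distance is at most $(1-\zeta)^2+O(\lambda^2)\le1$. The assigned $x$-coordinates are non-decreasing along $T$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The reduction is correct by Lemmas~\ref{lem:sound} and~\ref{lem:complete}. For $K$ tables, add at most two tables of zeros and take $m=\lceil K/3\rceil$. Then $k=2K/3+O(1)$, and the curves have complexity $O(Kn)$.
\end{proof}

\end{document}
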